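\documentclass[aps,prd,10pt,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Quasinormal modes of four-dimensional regular black holes in quasi-topological gravity:\\ An outburst of overtones without bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytically the high-overtone spectrum of scalar, electromagnetic and Dirac fields on the regular black holes $f=1-2Mr^2/(r^\nu+a^\nu)^{3/\nu}$ of non-polynomial quasi-topological gravity. For $\nu=6$ an outburst of the first three overtones has been observed numerically. We prove that every non-extremal black hole of this model has a sequence of modes $\omega_n=\pi n/\Delta+O(\ln n)$ whose \emph{real} part grows linearly with $n$. The complex length $\Delta$ is given by a quadrature, and the logarithmic and constant terms are found in closed form. This disproves the recently proposed universal law $\re\omega_n\to0$ for regular black holes. The same sequence exists for $4<\nu<6$ in an explicit range of $a$. It is absent for $3\le\nu\le4$, which includes the Hayward metric, so the threshold $\nu=4$ is sharp.
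\end{abstract}
\maketitle

\textbf{Introduction.} General relativity predicts a singularity inside a black hole, and a more complete theory is expected to remove it. Regular metrics, such as Hayward's \cite{Hayward}, were first proposed as phenomenological models. They are now known to be vacuum solutions of quasi-topological gravity in higher dimensions \cite{Bueno} and of its non-polynomial version in four dimensions \cite{Borissova}. It is natural to ask how the regular core shows up in the quasinormal spectrum.

Overtones respond to small deformations of the metric much more strongly than the fundamental mode does, an effect called the outburst of overtones \cite{KZ}. Konoplya \cite{Konoplya} found it in two quasi-topological black holes, Model I ($\nu=6$) and Model II ($\nu=3$, the Hayward metric), using the WKB method at 14th and 16th orders. Those results cover overtones $n\le3$, where the real part of the frequency drops sharply and the two models behave alike. Further Hayward overtones were computed in \cite{Batic}.

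The limit $n\to\infty$ is usually treated by the monodromy method \cite{Motl,Andersson}. Lan and Wang \cite{Lan} stressed that for regular black holes it involves the complex singularities of the metric. The closest work to ours is that of Della Rocca, Pani and Sanna \cite{DPS}. For a scalar field they obtained the law
\begin{equation}\label{universal}
\re\omega_n\to0,\qquad \im\omega_n\simeq-\kappa n,
\end{equation}
where $\kappa$ is the surface gravity. They stated it for all $\nu>0$, and hence for both models, and checked it numerically for $\nu=1,2$.

Here we show that (\ref{universal}) fails in Model I. For every non-extremal value of the regularization parameter, every multipole and all three fields, there is a sequence of overtones along a line inclined to the imaginary axis, so that $\re\omega_n\to\infty$. We find these frequencies up to an error that vanishes as $n\to\infty$, and show that Model II has no such sequence.

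Inclined sequences governed by a complex travel time are familiar in anti-de Sitter space \cite{Festuccia,HZ}. They also occur with a reflecting wall \cite{Grozdanov} or a discontinuous potential \cite{jump}. Sublinear growth of $\re\omega_n$ was found for parametrized corrections to the Regge--Wheeler potential \cite{Miyachi}. In our case the spacetime is smooth and asymptotically flat, and the growth is linear. The derivation combines complex scaling, as applied to black holes in \cite{SZ}, with the classical mechanism by which two singular points of a potential create a string of resonances \cite{Regge,Zworski}.

\medskip
\textbf{Perturbation equations and effective potentials.} We consider the $\mu=3$ family of \cite{Konoplya}, $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}\label{metric}
f=1-h,\qquad h(r)=\frac{2M}{r}\left(1+\frac{a^\nu}{r^\nu}\right)^{-3/\nu},\qquad a^3=2Ml^2 .
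\end{equation}
We allow real $\nu$, use units $2M=1$, and write
\[
\delta=\frac{2\pi}{\nu},\qquad \sigma=\frac{3}{\nu+3},\qquad a_e=\left(\frac{4}{27}\right)^{1/\nu}.
\]
On the positive axis $h$ has a single maximum, equal to $a_e/a$, at $r_m=2^{1/\nu}a$. The metric is therefore a non-extremal black hole exactly when $a<a_e$. Its event horizon is $r_h>r_m$, and $\kappa=f'(r_h)/2$. We treat two cases:
\[
\text{(A)}\quad 4<\nu\le6,\quad 0<a<2a_e\cos\delta;\qquad\qquad
\text{(B)}\quad 3\le\nu\le4,\quad 0<a<a_e .
\]
For $\nu=6$ we have $2\cos\delta=1$, so case A contains all non-extremal black holes of Model I, $0<4l^4/M^4<256/27$. Case B contains all those of Model II.

With the tortoise coordinate $x=\int dr/f$, taken real for $r>r_h$, and with $k=i\omega$, the test fields obey
\begin{equation}
\frac{d^2\Psi}{dx^2}=(k^2+V)\Psi .
\end{equation}
The potentials for spins $s=0,1$ and for the Dirac field are, respectively,
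\begin{equation}\label{potentials}
V=\frac{\ell(\ell+1)f}{r^2}+\frac{1-s}{r}\frac{df}{dx},\qquad\qquad
V=W^2+\frac{dW}{dx},\quad W=\left(\ell+\tfrac12\right)\frac{\sqrt f}{r}.
\end{equation}
For real $\omega>0$ let $\Psi_\pm$ be the solutions proportional to $e^{\pm kx}$ as $x\to\pm\infty$. Quasinormal frequencies are the zeros of their Wronskian, continued to the quadrant $0<\chi<\pi/2$, where $\chi=-\arg\omega$. Each has a mirror image $-\bar\omega$. All estimates below are for $|\omega|\to\infty$ at fixed $\nu$, $a$ and $\ell$.

\medskip
\textbf{Tortoise coordinate in the complex plane.} We first find where the inverse function $r(x)$, and with it $V$, is holomorphic.

Continue $h$ in $\arg r$, using the principal value of the outer power in (\ref{metric}). Then $h(e^{i\delta}r)=e^{-i\delta}h(r)$. The singular points are
\[
r_j=ae^{i(j-1/2)\delta},
\]
with cuts along the segments $[0,r_j]$. Write $h=|h|e^{-i\psi}$ and $\vartheta=\arg r_j$. On the \emph{outer ray} from $r_j$ to infinity, $\psi=\vartheta$. On the lower bank of the cut (smaller $\arg r$), $\psi=\vartheta-3\delta/2$, and on the upper bank $\psi=\vartheta+3\delta/2$. Along each of these lines
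\begin{equation}\label{radial}
|f|^2\,\frac{dx}{d|r|}=e^{i\vartheta}-|h|\,e^{i(\vartheta+\psi)} .
\end{equation}

Join $r_j$ to $r_{j+1}$ by the arc
\[
\mathcal L_j:\quad r=e^{ij\delta}\zeta(\beta),\qquad \zeta=a(2\cos\beta)^{1/\nu}e^{3i\beta/\nu},\qquad |\beta|\le\pi/3 .
\]
The identity $1+2\cos\beta\,e^{3i\beta}=e^{2i\beta}(4\cos^2\beta-1)$ shows that $h$ has constant phase on this arc:
\begin{equation}\label{H}
h=e^{-ij\delta}H(\beta),\qquad H=\frac1a\left[\frac{4\cos^2\beta}{(4\cos^2\beta-1)^3}\right]^{1/\nu}\ge\frac{a_e}{a}>1 .
\end{equation}
We have $d\zeta=ie^{i\tau}|d\zeta|$, where $\tau=3\beta/\nu+\arctan(\frac13\tan\beta)$ is odd. In the interior of the arc $|\tau|<\delta/2+\pi/6\le\pi/2$, so $Y=\im\zeta$ increases with $\beta$. On $\mathcal L_j$, since $H$ is even,
\begin{equation}\label{arc}
dx=g_je^{i\tau}|d\zeta|,\qquad x(\beta)-x(-\beta)=\int_{-\beta}^{\beta}g_j\,dY,\qquad
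g_j=\frac{i\left(e^{ij\delta}-He^{2ij\delta}\right)}{1-2H\cos j\delta+H^2}.
\end{equation}

Let $P$ be the domain bounded by $[0,r_m]$, the upper half of $\mathcal L_0$ and $[0,r_1]$. Let $Q$ be the rest of the sector $0<\arg r<3\delta/2$. The function $\psi$ is bounded and harmonic, so its boundary values give $-\delta<\psi<0$ in $P$ and $0<\psi<2\delta$ in $Q$. Thus $f\ne0$ in both domains, and $x$, continued from $r>r_h$, is holomorphic and locally invertible there. Put $x_j=x(r_j)$.

As $r$ runs from $r_h$ to $r_m$, the point $x$ moves to the right along $\im x=\pi/2\kappa$. Along $\mathcal L_0$, where $g_0=-i/(H-1)$, it then moves down and to the right until it reaches $x_1$. Therefore
\begin{equation}\label{Delta}
2\im x_1=\frac\pi\kappa-\Lambda,\qquad \Lambda\equiv\int\frac{dY}{H-1},\qquad
\Delta\equiv x_2-\bar x_1=i\left(\frac\pi\kappa-\Lambda\right)+\int g_1\,dY ,
\end{equation}
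with integrals over $|\beta|\le\pi/3$. In particular,
\begin{equation}\label{ReDelta}
\re\Delta=\re(x_2-x_1)=\sin\delta\int\frac{2H\cos\delta-1}{1-2H\cos\delta+H^2}\,dY .
\end{equation}
By (\ref{H}), this is \emph{positive in case A and negative in case B}. In case A also $\im g_1>0$, so $\im x_2>\im x_1$.

Near a singular point put $r=r_j(1+u)$. Then $h\simeq r_j^{-1}(\nu u)^{-3/\nu}$, and in any bounded range of $\arg u$
\begin{equation}\label{local}
x-x_j=\frac{e^{-i\pi}r_j^2}{\nu+3}\,(\nu u)^{1+3/\nu}\left[1+O(|u|^{3/\nu})\right].
\end{equation}
The domain $Q$ occupies $-\pi/3<\arg u<\pi$ at $r_1$ and $-\pi<\arg u<0$ at $r_2$. Its image therefore covers the directions $|\arg(x-x_1)|\le\pi/2$ at $x_1$ and the directions $-\pi<\arg(x-x_2)<0$ at $x_2$.

We now use the argument principle in the following form. If a connected open set does not meet the image of the boundary of a domain, all its points have the same number of preimages in that domain. If this number is one, $r(x)$ is holomorphic on the set. Steps 1--4 concern case A, where $\pi/3\le\delta<\pi/2$.

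\emph{Step 1: the half-strip $\re x>\re x_1$, $|\im x|<\im x_2$.} The half-axis $r>r_h$ maps to the real axis. The rest of the boundary of $Q$ maps as follows.
\begin{itemize}
\item On $(r_m,r_h)$ and $\mathcal L_0$ we have just seen that $\re x\le\re x_1$.
\item On the upper bank of $[0,r_1]$ the real part of (\ref{radial}) is $\cos\frac\delta2-|h|\cos\frac{5\delta}2>0$. Hence $\re x\le\re x_1$ there too.
\item On the lower bank of $[0,r_2]$, $f=1-|h|$ is real and has one simple zero. The image consists of two half-lines of direction $e^{3i\delta/2}$, starting at $x(0)$ and at $x_2$. The first has $\re x\le\re x_1$, and the second has $\im x\ge\im x_2$.
\item On the outer ray of $r_2$ the imaginary part of (\ref{radial}) is $\sin\frac{3\delta}2-|h|\sin3\delta>0$. Hence $\im x\ge\im x_2$.
\end{itemize}
So the boundary image meets the set $\{\re x>\re x_1,\ \im x<\im x_2\}$ only along the real axis. Points far to the right can have preimages only at large $r$, where $x\simeq r+\ln r$. In this set the number of preimages is thus one above the real axis and zero below it.

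Points just below and to the right of $x_1$ do have preimages, so $\im x_1>0$. Together with reflection in the real axis, this proves that $r(x)$ is holomorphic in the half-strip. Because the preimage is unique, near $x_1$ and $x_2$ it is obtained by inverting (\ref{local}), with $\arg(x-x_j)=-\pi/2$ directly below $x_j$.

\emph{Step 2: the strip $|\im x|<\im x_1$.} The preimage of the horizontal ray $x_1+\mathbb R_+$ joins $r_1$ to infinity in $Q$. Consider the part of $Q$ between this curve and the real axis. Its boundary maps to the real axis and to a single curve lying above it. That curve consists of the half-line at height $\pi/2\kappa$, the descending arc $x(\mathcal L_0)$, and the ray. The number of preimages between the two curves is one, so $r(x)$ is holomorphic there. By reflection it is holomorphic in the strip.

\emph{Step 3: the half-plane $\re x<\re x_1$.} For $\im x_1<\im x<\pi/2\kappa$, continue $r(x)$ horizontally to the right by solving $dr/dx=f(r)$. On $\mathcal L_0$ the velocity $f<0$ points into $P$, so the trajectory enters $P$ and cannot return across this arc. It cannot reach the real axis, which is invariant. Nor can it reach the closed segment $[0,r_1]$: on its lower bank the imaginary part of (\ref{radial}) is $(1+|h|)\sin\frac\delta2>0$, so $\im x\le\im x_1$ there. The trajectory therefore stays in $P$ for all larger $\re x$.

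It follows that $r(x)$ is holomorphic for $\re x<\re x_1$, $0\le\im x\le\pi/2\kappa$, and real on both horizontal edges. Repeated reflection extends it to the half-plane, with period $\Pi=i\pi/\kappa$.

\emph{Step 4: a wedge at $x_2$.} Take the domain bounded by the half-axis $r>r_m$, the upper half of $\mathcal L_0$, the preimage of the segment $[x_1,x_2]$, the arc $\mathcal L_2$, and the outer ray of $r_3$. In its part outside $Q$ we have $3\delta/2\le\psi\le5\delta/2$, so again $f\ne0$.

By (\ref{arc}), $4\delta-\pi/2<\arg g_2<2\delta+\pi/2$. For $\beta\le0$ this gives
\[
\frac\pi2\le\frac{7\delta}2-\frac{2\pi}3<\arg dx<\frac{3\pi}2 ,
\]
so $\re x$ decreases along the first half of $\mathcal L_2$. Since $\re g_2<0$, the second relation in (\ref{arc}) gives $\re x<\re x_2$ on the second half as well. On the outer ray of $r_3$ the real part of (\ref{radial}) is $\cos\frac{5\delta}2-|h|\cos5\delta<0$.

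Thus the boundary image meets $\re x\ge\re x_2$ only in the real axis and at $x_2$. Hence $r(x)$ is holomorphic at every other point with $\re x\ge\re x_2$, $\im x>0$. The range of directions can be widened slightly, by (\ref{local}) near $x_2$, by $x\simeq r$ near infinity, and by compactness in between. So $r(x)$ continues to a wedge $0\le\arg(x-x_2)\le\pi/2+\epsilon_0$ with $\epsilon_0>0$. Where this wedge overlaps the half-plane of Step 3, the two lie on different sheets.

In all these regions $r\ne0$ and $f\ne0,\infty$, so $V$ is holomorphic. It is $O(|x|^{-2})$ at large $x$ in the half-strip and the wedge, and $O(e^{\kappa\re x})$ as $\re x\to-\infty$ in the half-plane.

\emph{Case B.} Now $\re x_2<\re x_1$, and $\re x$ decreases along the outer ray of $r_2$, because $\cos\frac{3\delta}2-|h|\cos3\delta<0$. For $\nu\ge10/3$ the second item of Step 1 still holds. The whole boundary image of $Q$, apart from the real axis, then lies in $\re x\le\re x_1$.

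For $3\le\nu<10/3$ the same is true after removing the part $|r|\le a$ from $Q$. Indeed, on $r=ae^{i(\delta+t)}$, $|t|<\delta/2$, we have $\psi=\delta-t/2$ and
\[
|f|^2\re\frac{dx}{dt}=a\left[-\sin(\delta+t)+|h|\sin(2\delta+t/2)\right]<0 .
\]
The remaining range $-\pi/3<\arg u<\pi/2$ at $r_1$ still covers $|\arg(x-x_1)|\le\pi/2$.

The argument of Step 1 now gives the whole half-plane $\re x>\re x_1$, and Steps 2 and 3 are unchanged. In case B, therefore, $V$ is holomorphic in the plane cut vertically upwards from $x_1$ and downwards from $\bar x_1$.

\medskip
\textbf{Wronskian at large frequencies.} Consider case A. Put $\phi=\arg\Delta\in(0,\pi/2)$ and $z=x-(x_2+\bar x_1)/2$, so that $x_2$ and $\bar x_1$ lie at $z=\pm\Delta/2$. Inverting (\ref{local}) gives
\begin{equation}\label{flocal}
f=e^{i\pi(1-\sigma)}r_j^{2\sigma-1}\left[(\nu+3)(x-x_j)\right]^{-\sigma}\left[1+O(|x-x_j|^\sigma)\right].
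\end{equation}
On the outer ray the phase written here equals $\pi-\arg r_j\in(0,\pi)$. Since $\im f>0$ in $Q$, it is the continuous phase of $f$, and it fixes the branch of $\sqrt f$.

Substitute (\ref{flocal}) at $x_2$, and its complex conjugate at $\bar x_1$, into (\ref{potentials}). This gives
\begin{equation}\label{Vlocal}
V=v_\pm\,\xi^{\,b-2}\left[1+O(|\xi|^\sigma)\right],\qquad \xi=\pm z-\Delta/2 ,
\end{equation}
where $\arg\xi=0$ to the right of $x_2$ and to the left of $\bar x_1$. In terms of
\[
\varrho=\bar r_1r_2=a^2e^{i\delta},\qquad c=e^{-i\pi\sigma}\varrho^{2\sigma-1}(\nu+3)^{-2\sigma},
\]
with principal powers, the constants are
\begin{equation}\label{constants}
\begin{array}{lll}
\text{scalar:} & b=1-\sigma, & v_+v_-=-\sigma^2c/\varrho,\\[2pt]
\text{electromagnetic:}\quad & b=2-\sigma, & v_+v_-=\ell^2(\ell+1)^2c/\varrho^2,\\[2pt]
\text{Dirac:} & b=1-\sigma/2,\quad & v_+v_-=-\frac14\sigma^2(\ell+\frac12)^2c^{1/2}/\varrho .
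\end{array}
\end{equation}

Fix a small $\epsilon>0$ and let $0\le\chi\le\pi/2-\epsilon$. We replace the real axis by a contour with three straight legs. It arrives at $\bar x_1$ along a ray of direction $\pi/2-\epsilon/2$, runs from $\bar x_1$ to $x_2$, and leaves in the direction $\pi/2+\epsilon_0$. It passes $\bar x_1$ on the left and $x_2$ on the right, along circular arcs of radius $1/|k|$.

Normalize $\Psi_\pm\sim e^{\pm kz}$ and write $\Psi_+=e^{kz}m$. Then
\begin{equation}\label{Volterra}
m(z)=1+\int_z^\infty\frac{e^{2k(y-z)}-1}{2k}\,V(y)\,m(y)\,dy ,
\end{equation}
and $\Psi_-$ obeys the mirror equation with $z\to-z$. For real $\omega$, Steps 1--4 and the decay of $V$ allow each term of the iterated series to be moved from the real axis to this contour. There the series converges throughout the sector, as we show next. It therefore gives the required continuation in $\omega$.

Along a direction $\theta$, the function $\re(kz)$ changes at the rate $|k|\sin(\chi-\theta)$. It decreases on both infinite legs and varies by $O(1)$ on the small arcs. Define
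\[
N=\max\left(1,|e^{k\Delta}|\right),\qquad T=|k|^{-b}N,\qquad
\eta=\frac1{|k|}\int|V|\,|dz|=O\!\left(|k|^{-\min(b,1)}\right).
\]
Because $\sigma\le1/2$, all three fields satisfy $\eta=O(|k|^{-\sigma})$ and $\eta^2=O(|k|^{-b-\sigma})$.

Let $G(z,y)$ be the exponential of twice the positive variation of $\re(kz)$ between $z$ and $y$ along the contour. It is multiplicative, it bounds both $1$ and $|e^{2k(y-z)}|$, and $G(0,\infty)=O(N)$. The $j$th term of the iterated series is at most $G(z,\infty)\eta^j/j!$, so $|m(z)-1|\le(e^\eta-1)G(z,\infty)$. Define $A_\pm=\frac12(\Psi_\pm\pm\Psi_\pm'/k)$ and $B_\pm=\frac12(\Psi_\pm\mp\Psi_\pm'/k)$ at $z=0$. Then
\begin{align}
A_+&=1-\frac1{2k}\int_0^\infty Vm\,dz=1+O(\eta+\eta^2N),\\
B_+&=\frac1{2k}\int_0^\infty Ve^{2kz}m\,dz=\frac1{2k}\int_0^\infty Ve^{2kz}dz+O(\eta^2N),\label{B}
\end{align}
and similarly for $A_-$ and $B_-$. The normalized Wronskian is
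\[
F=\frac{\Psi_-\Psi_+'-\Psi_-'\Psi_+}{2k}=A_+A_--B_+B_- .
\]
For $\chi\le\phi$ we have $N=1$, so $F=1+O(\eta)$ has no large zeros.

For $\chi\ge\phi$ we evaluate the last integral in (\ref{B}). Replace the segment from $0$ to $\Delta/2$ by the path $0\to-w\to\Delta/2-w\to\Delta/2$, keeping the indentation at $\Delta/2$. Here $w$ is small and fixed, with $\arg w=\phi/2$. The new path lies in the half-strip of Step 1, and $\re(kw)\ge|kw|\sin(\phi/2)$.

The first piece contributes $O(|k|^{-2})$ to $B_+$. The second is exponentially small relative to $N$. The third, together with the outgoing leg, forms a Hankel contour around $x_2$, with exponential decay on both sides. From (\ref{Vlocal}) and Hankel's formula $\int\xi^{b-2}e^{2k\xi}d\xi=2\pi i(2k)^{1-b}/\Gamma(2-b)$, and by the mirror argument at $\bar x_1$, we obtain
\begin{equation}\label{AB}
A_\pm=1+O\!\left(|k|^{-\sigma}(1+T)\right),\qquad
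B_\pm=R_\pm\left[1+O(|k|^{-\sigma})\right],\qquad
R_\pm=\frac{2\pi i\,v_\pm}{\Gamma(2-b)}\,\frac{e^{k\Delta}}{(2k)^{b}} .
\end{equation}
Since $|R_\pm|$ is a nonzero constant times $T$, it follows that
\begin{equation}\label{F}
F=1-e^{U}+O\!\left(|k|^{-\sigma}(1+|e^U|)\right),\qquad
e^U=\frac{C\,e^{2k\Delta}}{(2k)^{2b}},\qquad C=-\frac{4\pi^2v_+v_-}{\Gamma(2-b)^2}\ne0 .
\end{equation}

In case B we use instead the straight line of direction $\pi/2-\epsilon/2$ through the real point $x=\re x_1$. It avoids both cuts, and $\re(kx)$ decreases along all of it. The same iteration gives
\begin{equation}\label{FB}
F=1+O(1/|k|),\qquad 0\le\chi\le\pi/2-\epsilon .
\end{equation}

\medskip
\textbf{Monodromy at the horizon.} In case A it remains to treat the thin sector $\pi/2-\epsilon<\chi<\pi/2$. The estimates (\ref{AB}) for $A_+$ and $B_+$ hold uniformly there, because they do not involve the first leg. For small $\epsilon$ the quantity $T$ grows exponentially with $|k|$, so $A_+=O(B_+)$.

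For $s=0,1$ the periodicity of $V$ gives $\Psi_-(z-\Pi)=e^{k\Pi}\Psi_-(z)$. For the Dirac field $W$ changes sign under this shift, and $\Psi_-(z-\Pi)=-k^{-1}e^{k\Pi}(\partial_z-W)\Psi_-(z)$. At a quasinormal frequency $\Psi_+$ obeys the same relation. Since $|e^{k\Pi}|\le1$, the amplitude $A(z)=\frac12e^{-kz}(\Psi_++\Psi_+'/k)$ then satisfies $A(-\Pi)=O(B_+)$.

We compute $A(-\Pi)$ a second time along the broken line from $z=0$ to $z=-\Pi$ with corners at the singular points $\bar x_1$ and $x_1-\Pi=\bar x_1-i\Lambda$. Both are passed on the left at distance $1/|k|$. On this line $A'=Vm/2k$ and
\[
m(z)=A_++B_+e^{-2kz}+\int_0^z\frac{1-e^{2k(y-z)}}{2k}\,Vm\,dy .
\]
For small $\epsilon$, $\re(kz)$ decreases only on the first segment and on the small arcs. Iterating as before gives
\[
A(-\Pi)=B_+\left[\frac1{2k}\int_0^{-\Pi}Ve^{-2kz}dz+O(1+\eta^2N)\right].
\]
All three segments can be pushed slightly to the right, the vertical one by Step 3. Hankel's formula then applies at both corners, where the coefficients of the singularity of $V$ have equal moduli. The first term in the bracket is thus $-R_-[1-e^{-i\alpha}e^{2ik\Lambda}+O(|k|^{-\sigma})]$ with a real constant $\alpha$. Comparing the two expressions for $A(-\Pi)$, we find that any mode in the thin sector satisfies
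\begin{equation}\label{ladder}
e^{-2\Lambda\omega}=e^{i\alpha}+O(|\omega|^{-\sigma}).
\end{equation}

\medskip
\textbf{Quasinormal modes.} By (\ref{F}), a large zero of $F$ with $\chi\le\pi/2-\epsilon$ must have $U=2\pi in+O(|k|^{-\sigma})$ for an integer $n$. Conversely, $dU/dk=2\Delta+O(1/k)$, so Rouch\'e's theorem gives exactly one zero near each such point with large positive $n$. Solving for $\omega$, and recalling (\ref{FB}) and (\ref{ladder}), we have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Consider a scalar, electromagnetic or Dirac field with any fixed multipole number.}

\emph{(i) In case A, and in particular for every non-extremal black hole of Model I, there is for each large integer $n$ a simple quasinormal frequency}
\begin{equation}\label{main}
\omega_n=\frac1\Delta\left[\pi n-ib\ln\frac{2\pi in}{\Delta}+\frac i2\ln C\right]+O(n^{-\sigma}),
\end{equation}
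\emph{with $\Delta$, $b$ and $C$ given by (\ref{Delta}), (\ref{constants}) and (\ref{F}). Both $\re\Delta$ and $\im\Delta$ are positive, so}
\[
\re\omega_n\simeq\frac{\pi\re\Delta}{|\Delta|^2}\,n\to\infty .
\]

\emph{(ii) In case A, any other mode with $\re\omega>0$ and large $|\omega|$ satisfies (\ref{ladder}). Such modes can occur only near equidistant points of the imaginary axis, with spacing $\pi/\Lambda>\kappa$.}

\emph{(iii) In case B, and in particular for Model II, $\re\omega/\im\omega\to0$ along every sequence of modes with $|\omega|\to\infty$.}
\medskip

The integer $n$ labels the members of the sequence and need not equal the count from the fundamental mode. The inequality in (ii) follows from $\im x_1>0$ and (\ref{Delta}). The constants for Model I are listed in Table~\ref{table}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
\hline
field & $b$ & $C/4\pi^2$\\
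\hline
scalar & $2/3$ & $9^{-2/3}\,\Gamma(\frac13)^{-2}\,a^{-8/3}\,e^{-7\pi i/9}$\\
electromagnetic & $5/3$ & $\ell^2(\ell+1)^2\,9^{-2/3}\,\Gamma(\frac13)^{-2}\,a^{-14/3}\,e^{-\pi i/9}$\\
Dirac & $5/6$ & $(\ell+\frac12)^2\,9^{-1/3}\,\Gamma(\frac16)^{-2}\,a^{-7/3}\,e^{-5\pi i/9}$\\
\hline
\end{tabular}
\caption{Constants in Eq.~(\ref{main}) for Model I, in units $2M=1$, where $a=l^{2/3}$. The error term is $O(n^{-1/3})$.}\label{table}
\end{table}

The inclination of the sequence does not depend on the spin or the multipole number. For a small core it has a closed form. Equations (\ref{Delta}) and (\ref{ReDelta}) give $\Lambda=J+O(a^3)$, $\re\Delta=J\sin2\delta+O(a^3)$ and $\im\Delta=2\pi+O(a^2)$, where $J=\int dY/H$. With $y=(r/a)^\nu$, Cauchy's beta integral yields
\[
J=\frac1i\int_{\mathcal L_0}\frac{dr}{h}
=\frac{a^2}{i\nu}\int_{e^{-i\pi}}^{e^{i\pi}}\frac{(1+y)^{3/\nu}}{y^{1+1/\nu}}\,dy
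=\frac{2\pi a^2\,\Gamma(1+3/\nu)}{\nu\,\Gamma(1+1/\nu)\,\Gamma(1+2/\nu)} .
\]
Restoring $M$, we find
\begin{equation}\label{slope}
\lim_{n\to\infty}\frac{\re\omega_n}{|\im\omega_n|}
=\frac{\Gamma(1+3/\nu)\,\sin(4\pi/\nu)}{\nu\,\Gamma(1+1/\nu)\,\Gamma(1+2/\nu)}\left(\frac{l}{2M}\right)^{4/3}+O\!\left(\frac{l^2}{M^2}\right).
\end{equation}
The coefficient is approximately $0.154$ for Model I and vanishes at $\nu=4$. In Model I the exterior metric differs from the Schwarzschild one only at order $l^4$, yet the spectrum tilts at order $l^{4/3}$.

As $l\to0$, the spacing $\pi/\Delta$ tends to the Schwarzschild value $-i/4M$, while $\pi/\Lambda$ diverges. The inclined sequence thus has nearly the Schwarzschild density of overtones, and the locations allowed by (ii) are sparse.

The disagreement with (\ref{universal}) has a geometric origin. The derivation in \cite{DPS} uses a loop of anti-Stokes lines, $\re x=\text{const}$, that surrounds the horizon and is connected to infinity. This presupposes that the regions adjoining the horizon and infinity end on the same such line, as they do in case B. In case A they end at $\re x_1$ and at $\re x_2>\re x_1$. Reflection at each singular point is weak, of order $|\omega|^{-b}$. Near the imaginary axis, however, the product of the two reflections is multiplied by $e^{2|\omega|\re\Delta}$ and cannot be neglected. The values $\nu=1,2$ tested in \cite{DPS} lie outside case A, so there is no conflict with those data.

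Formula (\ref{main}) is asymptotic, and its error is not uniform in $l$ or $\ell$. It does not replace the numerical values for $n\le3$ in \cite{Konoplya}. Its $\ln n$ term lowers the real part, and by (\ref{slope}) the linear term becomes appreciable only for $n\gtrsim(2M/l)^{4/3}$. This is the crossover scale estimated in \cite{DPS}. A numerical test should use the full metric, because truncating its expansion in $l^4$ removes the points $r_j$.

\medskip
\textbf{Conclusions.} In Model I the departure of the overtones from the Schwarzschild spectrum grows without bound. For every non-extremal black hole, the scalar, electromagnetic and Dirac spectra contain the sequence (\ref{main}), whose oscillation frequency increases linearly with $n$. Model II has no such sequence, although its first overtones behave similarly. The difference is decided by the sign of the integral (\ref{ReDelta}), which for a small core changes at $\nu=4$. A vanishing asymptotic real part is therefore not a universal signature of singularity resolution.

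We have not treated $\nu>6$, extremal horizons or gravitational perturbations. We have also not determined which of the locations allowed by (\ref{ladder}) are occupied by modes on the physical sheet.

\end{document}
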